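\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title{A short proof of the criticality transition for powers of the discrete Laplacian on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerhat, Krej\v ci\v r\'ik, and \v Stampach showed that the power $(-\Delta)^\alpha$, $\alpha>0$, of the discrete Laplacian on $\ell^2(\N)$ is critical exactly for $\alpha\ge 3/2$. We give a proof which consists of the sine transform, one application of the Cauchy--Schwarz inequality, and one trial function. It uses no resolvents and no Birman--Schwinger principle. We also recover their summability criterion for Hardy weights, and give a short proof of the Hardy inequality with weight of order $n^{-2\alpha}$ for all $\alpha\in(0,3/2)$.
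\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}
The expected number of visits of a simple random walk on $\Z^d$ to its starting point is an integral over frequencies $\theta$ whose integrand behaves like $|\theta|^{-2}$ at the origin. It is finite precisely when $d\ge3$. The same integral decides whether a quantum particle on the lattice can be bound by an arbitrarily weak attraction.

On the half line with a Dirichlet boundary condition, the waves $\sin(n\theta)$ vanish linearly at zero frequency. For a particle with kinetic energy of order $\theta^{2\alpha}$, the corresponding integrand therefore behaves like $\theta^{2-2\alpha}$, which is integrable precisely when $\alpha<3/2$. This is the threshold discovered by Gerhat, Krej\v ci\v r\'ik, and \v Stampach~\cite{GKS}. The purpose of this note is to pass from the integral to their theorem directly, by working with the quadratic form at zero energy.

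\subsection{Mathematical formulation}
Let $\N=\{1,2,\dots\}$, and let $-\Delta$ be the bounded non-negative operator on $\ell^2(\N)$ given by
\[
 (-\Delta u)_n:=2u_n-u_{n-1}-u_{n+1},\qquad u_0:=0.
\]
Its powers $(-\Delta)^\alpha$, $\alpha>0$, are defined by the spectral theorem. A \emph{potential} is a real sequence $V$, regarded as a diagonal operator. For a bounded operator $H\ge0$ and a potential $V\ge0$, we write $H\ge V$ if
\[
 \langle u,Hu\rangle\ge\sum_{n=1}^\infty V_n|u_n|^2\qquad\text{for all }u\in\ell^2(\N).
\]
As in~\cite{GKS}, the operator $H$ is called \emph{subcritical} if this Hardy inequality holds for some non-zero $V\ge0$, and \emph{critical} otherwise. By the variational principle, criticality means that $\inf\sigma(H-V)<0$ for every non-zero $V\ge0$.

The results are stated in Subsection~\ref{subsec:main} and compared with earlier work in Subsection~\ref{subsec:lit}. Section~\ref{sec:prelim} recalls the sine transform, and Section~\ref{sec:proofs} contains the proofs. The appendix evaluates an integral which is needed only for the explicit constants in Theorem~\ref{thm:2}.

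\subsection{Main results}\label{subsec:main}
Our main contribution is a new proof of the following result, which is \cite[Thm.~1.1]{GKS}.

\begin{theorem}\label{thm:1}
The operator $(-\Delta)^\alpha$ on $\ell^2(\N)$ is subcritical for $0<\alpha<3/2$ and critical for $\alpha\ge3/2$.
\end{theorem}

The whole proof is contained in Section~\ref{sec:prelim} and Subsection~\ref{subsec:proof1}.

Two quantitative statements accompany this theorem in~\cite{GKS}, and we include short proofs of both. The first one is a summability criterion for Hardy weights. For $\alpha\in(0,3/2)$ and $n\in\N$, put
\begin{equation}\label{eq:G.sum}
 G_n(\alpha):=\frac{\Gamma(3-2\alpha)}{2\,\Gamma^2(2-\alpha)}\sum_{j=0}^{2n-1}\frac{(\alpha)_j}{(2-\alpha)_j},
\end{equation}
where $(a)_0:=1$ and $(a)_{j+1}:=(a+j)(a)_j$.

\begin{theorem}\label{thm:2}
For $\alpha\in(0,3/2)$ and a potential $V\ge0$,
\[
 \sum_{n=1}^\infty G_n(\alpha)V_n\le1\quad\Longrightarrow\quad(-\Delta)^\alpha\ge V.
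\]
If $V$ is supported at a single site, the converse holds as well.
\end{theorem}

Theorem~\ref{thm:2} is proven in Subsection~\ref{subsec:proof2}.

\begin{remark}
We check in the appendix that
\begin{equation}\label{eq:G.g}
 G_n(\alpha)=\frac{\Gamma^2(\alpha)}{2\pi\Gamma(2\alpha)}\,g_n(\alpha),
 \qquad
 g_n(\alpha):=\left(1-\frac{(\alpha)_{2n}}{(1-\alpha)_{2n}}\right)\tan(\pi\alpha),
\end{equation}
with limits taken at $\alpha=1/2$ and $\alpha=1$. So the sufficient condition above is exactly that of~\cite{GKS}. The limits are $g_n(1)=2\pi n$ and $g_n(1/2)=\frac4\pi\sum_{j=1}^{2n}\frac1{2j-1}$. (The introduction of the July 2023 preprint of~\cite{GKS} has the misprint $2/\pi$ for $4/\pi$; the value in its appendix agrees with ours.)
\end{remark}

The second statement concerns power weights.

\begin{theorem}\label{thm:3}
For all $\alpha\in(0,3/2)$ and $u\in\ell^2(\N)$,
\[
 \langle u,(-\Delta)^\alpha u\rangle\ge\frac{(3-2\alpha)^2}{96}\sum_{n=1}^\infty\frac{|u_n|^2}{n^{2\alpha}}.
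\]
\end{theorem}

Theorem~\ref{thm:3} is proven in Subsection~\ref{subsec:proof3}.

\begin{remark}
In particular, $\gamma\,n^{-\max(1,2\alpha)-\eps}$ is a Hardy weight for some $\gamma>0$ and every $\eps>0$. This is the third main theorem in the preprint of~\cite{GKS}, with a different constant. The constant in Theorem~\ref{thm:3} is not sharp; see item~2) below.
\end{remark}

\subsection{Relevant literature}\label{subsec:lit}
The statements above are essentially known, and the ideas we use have precedents in other settings. None of the following results is invoked in our proofs.

\medskip
1) \textbf{The original proof.}
The argument in~\cite{GKS} diagonalizes $-\Delta$ by Chebyshev polynomials and studies the Green kernel of $(-\Delta)^\alpha$ at energies $\lambda<0$. For $\alpha<3/2$, it combines a kernel bound uniform in $\lambda$, a Hilbert--Schmidt estimate, the stability of the essential spectrum, and the Birman--Schwinger principle. For $\alpha\ge3/2$, it shows that the diagonal of the kernel blows up as $\lambda\to0^-$, and then uses the Birman--Schwinger principle to produce a negative eigenvalue of each point perturbation. We keep the diagonalization, written in the variable $\theta=\arccos x$, and the decisive integral, which is the diagonal of the Green kernel at zero energy. All the other steps are replaced by the Cauchy--Schwarz inequality and its case of equality.

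\medskip
2) \textbf{Optimal Hardy weights.}
Optimal weights were found by Keller, Pinchover, and Pogorzelski~\cite{KPP} for $\alpha=1$, by Das and de la Fuente-Fern\'andez~\cite{DF} for $\alpha\in(0,1]$, and by \v Stampach and Waclawek~\cite{SW} for $\alpha\in(1,3/2)$. The last two papers also identify the sharp constant in Theorem~\ref{thm:3} as $4^\alpha\Gamma^2(\frac{3+2\alpha}4)/\Gamma^2(\frac{3-2\alpha}4)$. Their results imply the subcritical half of Theorem~\ref{thm:1} and much more, but they rest on ground state representations and explicit Riesz potentials. Both papers refer to~\cite{GKS} for the critical half. The sine transform is used in~\cite{SW} in the same form as here.

\medskip
3) \textbf{Rank-one lower bounds.}
A bounded operator $H\ge0$ dominates a positive multiple of the projection onto a unit vector $e$ if and only if $e$ lies in the range of $H^{1/2}$; see Douglas~\cite{Dou} and Busch and Gudder~\cite{BG}. This is the abstract principle behind our proof of Theorem~\ref{thm:1}, and we verify the case we need by hand. Related descriptions of subcriticality for Schr\"odinger operators and their subordinates are due to Sobajima~\cite{Sob} and to Ooi and Sobajima~\cite{OS}.

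\medskip
4) \textbf{Weakly coupled bound states.}
Trial functions obtained by cutting off the reciprocal of the symbol were used by Hoang, Hundertmark, Richter, and Vugalter~\cite{HHRV} to produce bound states for Fourier multipliers on $\R^d$. Our trial function is the half-line analogue of theirs.

\medskip
5) \textbf{Weighted Fourier inequalities.}
Theorem~\ref{thm:3} is an inequality of Pitt type~\cite{Pitt} for sine series. The splitting into low and high frequencies by which we prove it is a standard device of real interpolation.

\section{Preliminaries}\label{sec:prelim}

For $\theta\in(0,\pi)$, put
\[
 s_n(\theta):=\sqrt{2/\pi}\,\sin(n\theta),\qquad\omega(\theta):=2\sin(\theta/2).
\]
The functions $s_n$, $n\in\N$, form an orthonormal basis of $L^2(0,\pi)$. Hence the sine transform $u\mapsto\hat u:=\sum_nu_ns_n$ is a unitary map of $\ell^2(\N)$ onto $L^2(0,\pi)$. Since $s_0=0$ and $2s_n-s_{n-1}-s_{n+1}=\omega^2s_n$, it turns $-\Delta$ into multiplication by $\omega^2$. Thus, for all $\alpha>0$ and $u\in\ell^2(\N)$,
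\begin{equation}\label{eq:sine}
 u_n=\int_0^\pi s_n\hat u\dd\theta
 \qquad\text{and}\qquad
 \langle u,(-\Delta)^\alpha u\rangle=\int_0^\pi\omega^{2\alpha}|\hat u|^2\dd\theta.
\end{equation}

The function $s_n^2\omega^{-2\alpha}$ is continuous on $(0,\pi]$ and asymptotic to $\frac2\pi n^2\theta^{2-2\alpha}$ as $\theta\to0^+$. Therefore, for every $n\in\N$,
\begin{equation}\label{eq:I}
 I_n:=\int_0^\pi s_n^2\,\omega^{-2\alpha}\dd\theta\in(0,\infty]
 \quad\text{is finite if and only if}\quad\alpha<3/2.
\end{equation}

\section{Proofs of Theorems~\ref{thm:1}, \ref{thm:2}, and \ref{thm:3}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}\label{subsec:proof1}

\begin{proof}[Step (i): Subcriticality for $\alpha<3/2$]
Write $s_n\hat u=(s_n\omega^{-\alpha})(\omega^\alpha\hat u)$ in~\eqref{eq:sine}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 |u_n|^2\le I_n\,\langle u,(-\Delta)^\alpha u\rangle\qquad\text{for all }u\in\ell^2(\N),\ n\in\N.
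\end{equation}
By~\eqref{eq:I}, the potential $V:=(1/I_1,0,0,\dots)$ is non-zero, and \eqref{eq:CS} with $n=1$ says that $(-\Delta)^\alpha\ge V$.
\end{proof}

\begin{proof}[Step (ii): Criticality for $\alpha\ge3/2$]
Let $(-\Delta)^\alpha\ge V\ge0$. Fix $n\in\N$ and $\eps\in(0,\pi)$, and let $u\in\ell^2(\N)$ be the sequence whose sine transform is the bounded function
\[
 \hat u:=s_n\,\omega^{-2\alpha}\chi_{(\eps,\pi)},
\]
where $\chi$ denotes an indicator function. Both integrals in~\eqref{eq:sine} then equal
\[
 A_\eps:=\int_\eps^\pi s_n^2\,\omega^{-2\alpha}\dd\theta\in(0,\infty).
\]
Hence $V_nA_\eps^2=V_n|u_n|^2\le\langle u,(-\Delta)^\alpha u\rangle=A_\eps$, that is,
\begin{equation}\label{eq:upper}
 V_n\le1/A_\eps.
\end{equation}
As $\eps\to0^+$, we have $A_\eps\to I_n$, which is infinite by~\eqref{eq:I}. So $V_n=0$ for every $n\in\N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{subsec:proof2}
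Lemma~\ref{lem:int} in the appendix shows that $I_n=G_n(\alpha)$. Multiplying~\eqref{eq:CS} by $V_n$ and summing over $n$, we get
\[
 \sum_{n=1}^\infty V_n|u_n|^2\le\left(\sum_{n=1}^\infty G_n(\alpha)V_n\right)\langle u,(-\Delta)^\alpha u\rangle,
\]
which proves the implication. The derivation of~\eqref{eq:upper} is valid for all $\alpha>0$. Letting $\eps\to0^+$ there shows that $(-\Delta)^\alpha\ge V$ forces $G_n(\alpha)V_n\le1$ for each $n$. This is the converse for potentials supported at one site. \qed

\subsection{Proof of Theorem~\ref{thm:3}}\label{subsec:proof3}
Put $\beta:=3/2-\alpha\in(0,3/2)$ and extend $\hat u$ by zero to $(0,\infty)$. For $t>0$, split $u=v+w$, where $\hat v:=\hat u\,\chi_{(0,t)}$. Since $|s_n(\theta)|\le n\theta$, the Cauchy--Schwarz inequality yields
\[
 |v_n|^2\le n^2\int_0^t\theta^{\beta-1}\dd\theta\int_0^t\theta^{3-\beta}|\hat u|^2\dd\theta
 =\frac{n^2t^\beta}{\beta}\int_0^t\theta^{3-\beta}|\hat u|^2\dd\theta.
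\]
Moreover, $\sum_{n\le1/t}n^2\le t^{-3}$ and $\|w\|^2=\int_t^\infty|\hat u|^2\dd\theta$. Consequently,
\[
 \sum_{n\le1/t}|u_n|^2\le\frac{2t^{\beta-3}}{\beta}\int_0^t\theta^{3-\beta}|\hat u|^2\dd\theta+2\int_t^\infty|\hat u|^2\dd\theta.
\]
Multiply by $2\alpha t^{2\alpha-1}$ and integrate over $t\in(0,\infty)$. The power of $t$ in the first term on the right becomes $t^{-1-\beta}$, and $3-2\beta=2\alpha$, so Tonelli's theorem gives
\[
 \sum_{n=1}^\infty\frac{|u_n|^2}{n^{2\alpha}}\le\left(\frac{4\alpha}{\beta^2}+2\right)\int_0^\pi\theta^{2\alpha}|\hat u|^2\dd\theta.
\]
Finally, $4\alpha+2\beta^2=6-2\beta(2-\beta)\le6$, and $\theta^{2\alpha}\le(\pi/2)^{2\alpha}\omega^{2\alpha}\le4\,\omega^{2\alpha}$ on $(0,\pi)$. By~\eqref{eq:sine}, the right-hand side is therefore at most $24\beta^{-2}\langle u,(-\Delta)^\alpha u\rangle$, which is the claim. \qed

\appendix

\section{An integral identity with the sine function}

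\begin{lemma}\label{lem:int}
For $\alpha\in(0,3/2)$ and $n\in\N$, the integral $I_n$ in~\eqref{eq:I} equals $G_n(\alpha)$, and \eqref{eq:G.g} holds.
\end{lemma}

\begin{proof}
Substitute $\theta=2\varphi$ and use $\sin^2((j+1)\varphi)-\sin^2(j\varphi)=\sin\varphi\,\sin((2j+1)\varphi)$. This gives
\[
 I_n=\frac{4^{1-\alpha}}{\pi}\sum_{j=0}^{2n-1}J_j,
 \qquad
 J_j:=\int_0^{\pi/2}(\sin\varphi)^{1-2\alpha}\sin((2j+1)\varphi)\dd\varphi.
\]
For $j\ge1$, the function $(\sin\varphi)^{2-2\alpha}\sin(2j\varphi)$ tends to zero at both ends of $(0,\pi/2)$, and its derivative is
\[
 (\sin\varphi)^{1-2\alpha}\bigl[(j+1-\alpha)\sin((2j+1)\varphi)-(j-1+\alpha)\sin((2j-1)\varphi)\bigr].
\]
Hence $(j+1-\alpha)J_j=(j-1+\alpha)J_{j-1}$, so that $J_j=J_0\,(\alpha)_j/(2-\alpha)_j$. Euler's beta integral and the duplication formula give
\[
 J_0=\frac{\sqrt\pi\,\Gamma(3/2-\alpha)}{2\,\Gamma(2-\alpha)}=\frac{\pi}{4^{1-\alpha}}\,\frac{\Gamma(3-2\alpha)}{2\,\Gamma^2(2-\alpha)},
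\]
and thus $I_n=G_n(\alpha)$.

For $\alpha\notin\{1/2,1\}$, the sum in~\eqref{eq:G.sum} telescopes, because
\[
 \frac{(\alpha)_j}{(2-\alpha)_j}=\frac{1-\alpha}{1-2\alpha}\left(\frac{(\alpha)_j}{(1-\alpha)_j}-\frac{(\alpha)_{j+1}}{(1-\alpha)_{j+1}}\right).
\]
Therefore
\[
 G_n(\alpha)=\frac{\Gamma(1-2\alpha)}{\Gamma^2(1-\alpha)}\left(1-\frac{(\alpha)_{2n}}{(1-\alpha)_{2n}}\right).
\]
By the reflection formula, the prefactor equals $\Gamma^2(\alpha)\tan(\pi\alpha)/(2\pi\Gamma(2\alpha))$, which proves~\eqref{eq:G.g}. The two excluded values follow from the continuity of~\eqref{eq:G.sum} in $\alpha$.
\end{proof}

\end{document}
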